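# Trapped states and the exact mean participation exponent of the bound phase in one-dimensional systems with colored noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the mean inverse participation ratio scales in the bound phase of a chain with colored noise of spectral exponent $\alpha>1$. Numerical work assigned this phase the fractal dimension $1$ and placed its onset at $\alpha\approx1.5$. We prove that the averaged dimension is $2(\alpha-1)/(\alpha+3)$ for $1<\alpha\le3$ and $4(\alpha-2)/(\alpha+3)$ for $3\le\alpha\le11/3$. It equals $1$ only for $\alpha\ge11/3$. Below this value the mean is governed by a vanishing fraction of states trapped in small wells. We also obtain the exact exponents of the higher moments, and show that no eigenstate has dimension zero once $\alpha>1$. The results hold at every potential amplitude, for the random-phase model with its sample-dependent normalization.

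## I. Introduction

A random potential with power spectrum $S(k)\propto k^{-\alpha}$ changes character at $\alpha=1$. Above this value, and at fixed amplitude, it becomes a continuous landscape on the scale of the chain length $L$, with roughness exponent $(\alpha-1)/2$. De Moura and Lyra reported extended states in such a potential for $\alpha>2$ [1]. Shima, Nomura and Nakayama found that these require an amplitude $W<4$, in units of the hopping [2].

Much of the later work concerns typical states. Scaling arguments and numerics give a localization length proportional to $L^{\alpha-1}$ [3,4]. Conductance and polarization data indicate that a finite localization length is lost at $\alpha=1$ [4,5]. The fast decay in classically forbidden regions was analyzed by Luck [6].

Wei *et al.* [7] mapped the phase diagram using the mean inverse participation ratio (IPR). At large $W$ and $\alpha$ they identified a bound phase, whose states fill part of the chain and have fractal dimension $D=1$. They located its boundary with the Anderson phase at $\alpha\approx1.5$. Their explanation rests on the limit $\alpha=\infty$, where the potential is a single cosine. A rough potential, however, has wells of all sizes. How does the mean IPR scale when these wells are present? We answer this question, with proof, for every $\alpha>1$. To our knowledge the exponents were not known before, even heuristically.

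Several ingredients have precedents:

- The well size comes from the usual band-edge scaling argument [8].
- The turning-point exponent is familiar for smooth potentials [9,10].
- Localized eigenfunctions are known to saturate norm bounds for rough coefficients [11].
- Competition between singular contributions to moments goes back to Berry [12].
- Our exclusion of resonances adapts Wegner's idea [13] to random phases.

## II. Model

We use the model of Ref. [7], a ring with an even number $L$ of sites:

$$(H\psi)_j=\psi_{j+1}+\psi_{j-1}+V_j\psi_j,\qquad V_j=W\varepsilon_j, \tag{1}$$

$$\tilde\varepsilon_j=\sum_{k=1}^{L/2}k^{-\alpha/2}\cos\Big(\frac{2\pi jk}{L}+\phi_k\Big),\qquad \varepsilon_j=\frac{\tilde\varepsilon_j-\min\tilde\varepsilon}{R}-\frac12 . \tag{2}$$

Here $R=\max\tilde\varepsilon-\min\tilde\varepsilon$, and the phases $\phi_k$ are independent and uniform. Their average is written $\langle\cdot\rangle$. We fix $\alpha>1$ and $W>0$, and set

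$$h=\min\Big\{\frac{\alpha-1}2,\,2\Big\},\qquad \theta=\frac h{2+h}. \tag{3}$$

Let $\psi^{(n)}$ be a real orthonormal eigenbasis with energies $E_n$. For an energy window $J$, define

$$\mathcal I_q(\psi)=\sum_j|\psi_j|^{2q},\qquad P_q=\frac1L\sum_{E_n\in J}\mathcal I_q(\psi^{(n)}). \tag{4}$$

The IPR is $\mathcal I=\mathcal I_2$, and a single state has dimension $D=-\ln\mathcal I/\ln L$. The energies that have classical turning points form the set

$$\mathcal B=\{E:\ 2-W/2<|E|<2+W/2\}.$$

This is the bound region of Ref. [7]. It contains $E=0$ exactly when $W>4$. A window meeting $\mathcal B$ holds $L^{1-o(1)}$ levels (Appendix C), so $P_q$ has the same exponent as the average over those levels.

## III. Results

### A. The mean IPR in the bound phase

**Theorem 1.** *Let $J$ be a fixed open interval that meets $\mathcal B$. Let $q>1$ if $\alpha\ge3$, and $q\ge(\alpha+3)/(\alpha+1)$ if $1<\alpha<3$. If both $\alpha>5$ and $q>5$, assume also that $J$ contains one of the spectral edges $\pm(2+W/2)$. Then $\langle P_q\rangle=L^{-\tau(q)+o(1)}$, where*

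$$\tau(q)=\min\Big\{q-1,\ \ \frac{2q-1}3,\ \ \frac{qh+2(h-1)_+}{2+h}\Big\}. \tag{5}$$

*For $\alpha\le3$ no disorder average is needed: $\ln P_q/\ln L\to-\tau(q)$ in probability.*

Here $y_+=\max(y,0)$. The case $q=2$ is always covered, and the mean IPR scales as $L^{-D_2+o(1)}$ with

$$D_2=\begin{cases}\dfrac{2(\alpha-1)}{\alpha+3},&1<\alpha\le3,\\[2mm] \dfrac{4(\alpha-2)}{\alpha+3},&3\le\alpha\le 11/3,\\[2mm] 1,&\alpha\ge 11/3.\end{cases} \tag{6}$$

At $\alpha=3$, the main finite-$\alpha$ example of Ref. [7], we get $D_2=2/3$. Throughout $1<\alpha<11/3$, the exponent $D_2$ is strictly below the value $\min(\alpha-1,1)$ suggested by the typical localization length. Even for large $\alpha$ the ratio $\tau(q)/(q-1)$ depends on $q$, so the averaged moments are multifractal.

### B. Individual states and the phase boundaries

**Theorem 2.** *Fix $\eta>0$. The following hold with probability tending to one.*

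*(a) Every eigenstate satisfies $\mathcal I\le\max_j\psi_j^2\le L^{-\theta+\eta}$.*

*(b) If $\alpha\le3$, a fixed open window meeting $\mathcal B$ contains at least $L^{1-\theta-\eta}$ eigenstates with $\mathcal I\ge L^{-\theta-\eta}$.*

*(c) Every eigenstate with $|E|\le2-W/2-\eta$ satisfies $\mathcal I\le L^{-\min(h,1)+\eta}$.*

Part (a) excludes a phase with $D=0$ for every $\alpha>1$. This supports the conclusion of Refs. [4,5], and shows that the crossing at $\alpha\approx1.5$ in Ref. [7] cannot be the asymptotic boundary of such a phase.

Part (b) shows that (a) is sharp for $\alpha\le3$. The smallest eigenstates then have dimension $(\alpha-1)/(\alpha+3)$, and they occur throughout the bound region.

Finally, $\min(h,1)>D_2$ for $1<\alpha<11/3$. By (c), the exponent of the mean IPR therefore jumps at $|E|=2-W/2$ when $W<4$. These critical energies are sharp boundaries even for $\alpha<2$.

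### C. The origin of the three exponents

This subsection is an informal guide to the proofs. A well of width $\ell$ has depth $(\ell/L)^h$, and confinement costs kinetic energy $\ell^{-2}$. The smallest wells that can bind thus have $\ell\sim L^\theta$.

For $h<1$ such wells occur everywhere. For $h>1$ they need a nearly vanishing slope, which occurs on a fraction $(\ell/L)^{h-1}$ of the chain. Their states compete with two other contributions, listed in Table I.

**Table I.** The three terms of Eq. (5).

| Contribution | Sites per state | Number of states | Size in $P_q$ |
|---|---|---|---|
| Uniform spreading | $L$ | $L$ | $L^{1-q}$ |
| Turning-point peaks, $\psi_j^2\sim L^{-2/3}$ | $L^{1/3}$ | $L$ | $L^{-(2q-1)/3}$ |
| Trapped states | $\ell$ | $(L/\ell)^{1-(h-1)_+}$ | $\ell^{-q}(\ell/L)^{(h-1)_+}$ |

Appendices A and B show that no other states contribute more. Appendices C and D show that each term is attained where it dominates. The delicate point in Appendix D is that a trapped state must not hybridize with the rest of the chain.

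## IV. Conclusion

We have found the exact exponent of the mean IPR in the bound phase for every $\alpha>1$, together with those of the higher moments. Rare trapped states control the mean up to a new threshold, $\alpha=11/3$. Only beyond it does the mean IPR have the exponent of the smooth limit.

The results concern averages over a fixed, arbitrarily narrow energy window, whereas Ref. [7] samples states at a target energy. We have not determined the subpolynomial factors, the dimension of a typical state, or the moments with $q<(\alpha+3)/(\alpha+1)$ for $\alpha<3$.

## Appendix A: Regularity of the noise

Throughout, $L$ is large and $\eta>0$ is small and fixed. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $L$. An event is *negligible* if its probability is at most $Ce^{-c\ln^2L}$.

Multiplying $\psi_j$ by $(-1)^j$ turns $H$ into $-\Delta-2+V$, where $\Delta$ is the discrete Laplacian. The eigenvalue equation becomes

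$$\psi_{i+1}+\psi_{i-1}=(2-p_i)\psi_i,\qquad p_i=E+2-V_i. \tag{A1}$$

The *mirror map* $(V,E)\mapsto(-V,-E)$ preserves $|\psi|$ and the law of $V$, and sends $p$ to $4-p$.

Put $N=L(\ln L)^{-3/\min(h,1)}$ and $V'_j=V_{j+1}-V_j$. Call a sample *regular* if $R\le\ln^2L$ and, for all $i,j$,

$$\begin{aligned}&|V_i-V_j|\le(|i-j|/N)^h&&(h\le1),\\ &|V'_j|\le1/N,\quad |V'_i-V'_j|\le|i-j|^{h-1}N^{-h}&&(h>1).\end{aligned} \tag{A2}$$

**Lemma 1.** *Irregular samples are negligible. If $h>1$, then for all $\lambda>0$,*

$$\Pr\big(\text{regular},\ |V'_j|\le\lambda^{h-1}/N\big)\le L^{o(1)}\lambda^{h-1}. \tag{A3}$$

*Proof.* The spatial variance of $\tilde\varepsilon$ is at least $1/2$ and at most $R^2/4$, so $R\ge1$. By Hoeffding's inequality, a random-phase sum with amplitudes $c_k$ exceeds $t$ in modulus with probability at most $2\exp(-t^2/2\sum c_k^2)$.

Let $y=|i-j|/L\le1/2$. We have $\sum c_k^2\lesssim1$ for $\tilde\varepsilon_j$, and $\sum c_k^2\lesssim y^{2h}\ln L$ for $\tilde\varepsilon_i-\tilde\varepsilon_j$ when $h\le1$. When $h>1$, the bounds are $L^{-2}$ for $\tilde\varepsilon'_j$ and $L^{-2}y^{2h-2}\ln L$ for $\tilde\varepsilon'_i-\tilde\varepsilon'_j$. A union bound proves the first claim.

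The first three amplitudes of $L\tilde\varepsilon'_j$ are of order one. Its characteristic function is therefore bounded by a product of three Bessel functions $J_0$, which is integrable. So $L\tilde\varepsilon'_j$ has a bounded density. Together with $R\le\ln^2L$, this gives (A3). ∎

Since $P_q\le1$, irregular samples can be ignored. Also, $\varepsilon$ attains both $\pm1/2$. By (A2), a regular sample therefore has $cN$ consecutive sites with $\varepsilon_j$ in any prescribed open subinterval of $(-1/2,1/2)$.

## Appendix B: Upper bounds

### 1. Local scales

Fix a regular sample and a site $j$, and put $\ell=N^\theta$, so that $N^h=\ell^{2+h}$.

- If $h\le1$, set $F=\ell^{-3}$, $r=\ell$ and $\nu=1+h$.
- If $h>1$, set $F=\max(|V'_j|,\ell^{-3})$ and $\nu=2/h$, and define $r\in[\ell,N]$ by $F=r^{h-1}N^{-h}$.

In both cases let

$$\kappa_j=F^{1/3},\qquad \bar\kappa=(Fr)^{1/2}=(r/N)^{h/2},\qquad B_j(\kappa)=\frac1r\min\Big\{\frac{\bar\kappa}\kappa,\Big(\frac{\bar\kappa}\kappa\Big)^{\nu}\Big\}.$$

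Then $1/\ell\le\kappa_j\le\bar\kappa\le1$, and direct substitution gives

$$\kappa_jr=(r/\ell)^{(h+2)/3},\qquad B_j(\kappa_j)=\kappa_j(r/\ell)^{-(h+2)/6}\le\ell^{-1},\qquad B_j(1)=N^{-\min(h,1)}. \tag{B1}$$

From (A2),

$$|V_i-V_j|\le2\kappa_j^2\qquad\text{for }|i-j|\le1/\kappa_j. \tag{B2}$$

**Lemma 2.** *For $\kappa\ge\kappa_j$, the sum of $|\psi_j^{(n)}|^2$ over the eigenstates with $|p_j|\le\kappa^2$ is at most $C\kappa$.*

*Proof.* We may assume $\kappa\le1$. Let $\mu$ be the sum, and let $u$ be the projection of $\delta_j$ onto these eigenstates, so that $u_j=\|u\|^2=\mu$. Put $m=\lfloor1/\kappa\rfloor$.

We have $-\Delta u=(H+2-V_j)u-(V-V_j)u$. By (B2), the norm of $\Delta u$ on $|i-j|\le m$ is at most $3\kappa^2\|u\|$. Now average the identity

$$2u_j=u_{j+s}+u_{j-s}-\sum_{|i|<s}(s-|i|)(\Delta u)_{j+i}$$

over $1\le s\le m$. The Cauchy–Schwarz inequality gives $\mu\lesssim(m^{-1/2}+m^{3/2}\kappa^2)\sqrt\mu$, which is the claim. ∎

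**Lemma 3.** *Suppose $|u|\le1$, $0<k\le1$, and $|u_{i+1}|+|u_{i-1}|\ge(2+k^2)|u_i|$ for $|i-j|<s$, with $s$ an integer. Then $|u_j|\le2e^{-ks/2}$.*

*Proof.* Define $\mu$ by $2\cosh\mu=2+k^2$, so that $\mu\ge k/2$. The maximum principle gives $|u_i|\le\cosh(\mu(i-j))/\cosh(\mu s)$. ∎

By (A1), an eigenvector satisfies this hypothesis wherever $p_i\le-k^2$. Likewise, $|\psi|$ is convex wherever $p_i\le0$.

### 2. A pointwise bound

**Lemma 4.** *Let $\psi$ be a normalized eigenvector with $p_j\le2$, and put $\kappa^2=\max(p_j,\kappa_j^2)$. Then $\psi_j^2\lesssim N^{3\eta}B_j(\kappa)$. If $p_j\le-N^{2\eta}\kappa_j^2$, then moreover $|\psi_j|\le e^{-cN^\eta}$.*

*Proof.* The last statement follows from (B2) and Lemma 3. For the first, define

$$Q_i(p)=(\psi_i-\psi_{i-1})^2+p\,\psi_i\psi_{i-1},\qquad Q_i=Q_i(p_i).$$

For $0<p\le3$ we have $Q_i(p)\asymp(\psi_i-\psi_{i-1})^2+p(\psi_i^2+\psi_{i-1}^2)$. Equation (A1) gives three exact identities:

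$$Q_{i+1}(p)-Q_i(p)=(p-p_i)\,\psi_i(\psi_{i+1}-\psi_{i-1}), \tag{B3}$$

$$Q_{i+1}-Q_i=(p_{i+1}-p_i)\,\psi_i\psi_{i+1}, \tag{B4}$$

$$\psi_{i+1}^2-2\psi_i^2+\psi_{i-1}^2=2Q_i-p_i(4-p_i)\psi_i^2. \tag{B5}$$

Suppose $p_i\asymp k^2$ and $Q_i\asymp Q$ on $s\le L$ consecutive sites, with $0<p_i\le3$ and $ks$ sufficiently large. Summed over these sites, the left side of (B5) telescopes to $O(Q/k)$. Since $\sum\psi_i^2\le1$, we obtain

$$Q\lesssim k^2/s. \tag{B6}$$

We choose constants in this order: $c_1$ small, $M$ large, and $K$ much larger than $M$. Steps 1–3 prove

$$Q_j\lesssim N^\eta\kappa^2B_j(\kappa)\qquad\text{when }\kappa\ge K\kappa_j. \tag{B7}$$

This suffices in that range, because $\psi_j^2\lesssim Q_j/\kappa^2$.

*Step 1: $h\le1$.* Put $v=\kappa\ell\ge K$ and $s=\lfloor c_1\ell v^{1+h}\rfloor\asymp1/B_j(\kappa)$. Since $h(1+h)\le2$, (A2) gives $|p_i-\kappa^2|\le\kappa^2/2$ on $[j,j+s]$.

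Divide this interval into $O(v^{2+h})$ blocks of length $\lceil1/\kappa\rceil$. In a block starting at $a$ we have $|p_i-p_a|\lesssim\kappa^2v^{-2-h}$. By (B3), $Q_i(p_a)$ changes across the block by a factor $1+O(v^{-2-h})$. Updating $p_a$ for the next block costs a factor of the same size. Hence $Q_i\asymp Q_j$ throughout. Since $\kappa s\asymp v^{2+h}$ is large, (B6) gives (B7).

*Step 2: $h>1$ and $\kappa\ge\bar\kappa$.* Put $s_0=N\kappa^{2/h}=1/B_j(\kappa)\ge r$. On $[j,j+c_1s_0]$, (A2) gives $|V'_i|\le2\kappa^2/s_0$. So $p_i\asymp\kappa^2$ there, and $Q_i\asymp Q_j$ by (B4). Since $\kappa s_0=(\kappa\ell)^{1+2/h}\ge K$, (B6) gives (B7).

*Step 3: $h>1$ and $\kappa<\bar\kappa$.* Here $r>\ell$, so $|V'_j|=F$. Reflect the chain about $j$ if necessary; this preserves $Q_j$. Then $p_{i+1}-p_i\in[F/2,2F]$ within distance $c_1r$ of $j$.

Moving right from $j$, form successive blocks $[a,a+m)$ with $k=\sqrt{p_a}$ and $m=\lceil M/k\rceil$. Let $\delta=p_{a+m}/p_a-1$. Since $k\ge K\kappa_j$ and $\kappa_jr\ge1$, we have

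$$\delta\lesssim M/K^3,\qquad m/r\lesssim M/K.$$

By (A2), every increment of $p$ in the block equals $(\delta k^2/m)\,[1+O((m/r)^{h-1})]$. By (B4), $Q_i=Q_a[1+O(\delta)]$ in the block. Summing (B5) over the block gives

$$\sum\psi_i^2\ge\frac{mQ_a}{2k^2}\big[1-O(\delta+M^{-1})\big].$$

Insert this and $\psi_i\psi_{i+1}=\psi_i^2+O(Q_a/k)$ into (B4). For $M$ and then $K$ large enough,

$$\ln(Q_{a+m}/Q_a)\ge\big(\tfrac12-\eta\big)\ln(p_{a+m}/p_a)-Ck\delta .$$

The errors sum to $O(1)$, because $k\delta\lesssim\sqrt{p_{a+m}}-\sqrt{p_a}$. At the first block endpoint $b\ge j+c_1r/2$ we therefore have $Q_b\gtrsim Q_j(p_b/p_j)^{1/2-\eta}$.

On $[j+c_1r/2,\,j+c_1r]$ we have $p_i\asymp\bar\kappa^2$, and $Q_i\asymp Q_b$ by (B4). Since $\bar\kappa r\ge K$, (B6) gives $Q_b\lesssim\bar\kappa^2/r$. Thus $Q_j\lesssim\kappa^2B_j(\kappa)(\bar\kappa/\kappa)^{2\eta}$. This proves (B7), since $\bar\kappa/\kappa\le N^{1/2}$.

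*Step 4: $-N^{2\eta}\kappa_j^2\le p_j\le K^2\kappa_j^2$.* Here $B_j(\kappa)\asymp B_j(\kappa_j)$. If $r\le N^{3\eta}\ell$, Lemma 2 and (B1) give $\psi_j^2\lesssim N^\eta\kappa_j\le N^{3\eta}B_j(\kappa_j)$.

Otherwise $h>1$ and $\kappa_jr\ge N^{3\eta}$. Orient the chain as in Step 3. Within distance $c_1r$ of $j$, the local scales are comparable to those at $j$. In this stretch, let $a$ be the last site with $p_a\le0$, and $b$ the first with $p_b\ge4K^2\kappa_j^2$. Applying (B7) at $b$ gives $Q_b\lesssim N^\eta\kappa_j^2B_j(\kappa_j)$.

On $[a,b]$, the quantity $(\psi_i-\psi_{i-1})^2+\kappa_j^2\psi_i^2$ changes by a factor $1+O(\kappa_j)$ per step, and $b-a\lesssim1/\kappa_j$. Hence $\psi_i^2\lesssim N^\eta B_j(\kappa_j)$ on $[a,b]$.

If $j<a$, choose $a'<j$ with $p_{a'}\le-4N^{2\eta}\kappa_j^2$, at distance $O(N^{2\eta}/\kappa_j)\ll r$. The last statement of the lemma applies at $a'$. Convexity of $|\psi|$ on $[a',a]$ then gives the bound at $j$. ∎

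The mirror map covers $p_j>2$. Lemma 4 and (B1) prove Theorem 2(a). They also prove Theorem 2(c), since there $\eta\le p_j\le4-\eta$ at every site.

### 3. Summation over states

Group the eigenstates by dyadic values of $\kappa$. Lemma 2 bounds the total weight of each group at $j$, and Lemma 4 bounds each member. Since $B_j$ is a power of $\kappa$ on either side of $\bar\kappa$,

$$\sum_n|\psi_j^{(n)}|^{2q}\lesssim N^{4q\eta}\max_{\kappa\in\{\kappa_j,\bar\kappa,1\}}\kappa B_j(\kappa)^{q-1}. \tag{B8}$$

For $h\le1$ the maximum is $\max\{\ell^{-q},N^{-h(q-1)}\}$. This equals $N^{-\tau(q)}$ if $h=1$, and also if $q\ge(2+h)/(1+h)=(\alpha+3)/(\alpha+1)$.

For $h>1$, the term $\kappa=1$ equals $N^{1-q}$. The other two terms are powers of $r$. Both equal $\ell^{-q}$ at $r=\ell$. At $r=N$ they equal $N^{-(2q-1)/3}$ and $N^{1-q}$.

By (A3), the event $r\le\lambda N$ has probability at most $L^{o(1)}\lambda^{h-1}$. The average over dyadic values of $r$ is therefore controlled by the two endpoints, and it is at most

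$$L^{o(1)}\max\big\{N^{1-q},\ N^{-(2q-1)/3},\ (\ell/N)^{h-1}\ell^{-q}\big\}=L^{-\tau(q)+o(1)}.$$

Averaging (B8) over $j$ and letting $\eta\to0$ proves the upper bound in Theorem 1. Markov's inequality gives the same bound in probability.

## Appendix C: Lower bounds from test functions

By the mirror map, we may choose an open interval $U$ with $\overline U\subset(-1/2,1/2)$ and $W\overline U-2\subset J$. The sample is regular throughout. A *bump* of width $m$ is a normalized squared-sine profile $\chi$ on $m$ sites. It satisfies $\|\Delta\chi\|\lesssim m^{-2}$.

**Uniform spreading.** Fix $E_*\in WU-2$ and $\rho>0$ with $[E_*-\rho,E_*+\rho]\subset J$. There are $cN$ consecutive sites with $|V_j-2-E_*|\le\rho/2$. Place on them $c'N$ separated bumps of large fixed width.

Every vector $u$ in their span obeys $\|(H-E_*)u\|\le\rho\|u\|$, so $J$ contains at least $c'N$ levels. Each has $\mathcal I_q\ge L^{1-q}$. Thus $P_q\ge L^{1-q-o(1)}$.

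**Turning points, for $h>1$.** The sequence $\varepsilon$ crosses the middle third of $U$ in at most $L$ steps, so some bond there has $|V'|\ge c/L$. By (A2), there is a stretch of $L^{1-o(1)}$ sites on which $\varepsilon\in U$ and $V$ is monotone with $|V'|\ge c/2L$.

Put $\kappa=N^{-1/3}$ and divide the stretch into boxes of length $\lfloor1/\kappa\rfloor$. A bump in a box containing $j$ satisfies $\|(H+2-V_j)\chi\|\lesssim\kappa^2$. So at least half its spectral weight lies within $C\kappa^2$ of $V_j-2$, hence in $J$. Also, $|\langle\psi,\chi\rangle|^2$ is at most the weight of $\psi$ in the box.

Let $\mathcal S$ be the set of pairs $(n,j)$ with $j$ in the stretch and $|E_n+2-V_j|\le C'\kappa^2$. Summing over boxes gives $\sum_{\mathcal S}|\psi_j^{(n)}|^2\ge L^{1-o(1)}\kappa$. Monotonicity gives $|\mathcal S|\lesssim L^2\kappa^2$. By Hölder's inequality,

$$P_q\ge L^{-1-o(1)}(L\kappa)^q(L^2\kappa^2)^{1-q}=L^{-(2q-1)/3-o(1)}.$$

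**The spectral edge, for $\alpha>5$.** Here $h=2$ and $\ell=\sqrt N$. The third term of (5) is needed only for $q>5$, and we may assume $-2-W/2\in J$.

By (A2), $V+W/2\lesssim1/N$ within distance $\ell$ of a minimum of $V$. A bump then shows that the ground state has energy at most $-2-W/2+C/N$. Since $-\Delta\ge0$, half its weight lies on the sites with $V_j+W/2\le2C/N$.

Moving $\ell$ steps downhill from such a site and using (A2) gives $|V'_j|\lesssim N^{-3/2}$. By (A3) and Markov's inequality, with probability at least $1/2$ there are at most $L^{1/2+o(1)}$ such sites. Hölder's inequality gives $\langle P_q\rangle\ge L^{-(q+1)/2-o(1)}$, as required.

## Appendix D: Trapped states

Let $1<\alpha\le5$, $w=\lfloor L^{\theta+\eta}\rfloor$ and $x=w/L$. With $\varphi_k=\phi_k+2\pi jk/L$, define

$$A_j=\tilde\varepsilon_{j+w}+\tilde\varepsilon_{j-w}-2\tilde\varepsilon_j=-4\sum_kk^{-\alpha/2}\sin^2(\pi kx)\cos\varphi_k,$$

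$$S_j=\tilde\varepsilon_{j+w}-\tilde\varepsilon_{j-w}=-2\sum_kk^{-\alpha/2}\sin(2\pi kx)\sin\varphi_k.$$

Call $j$ a *well center* if $\varepsilon_j\in U$, $A_j\ge c_0x^h$ and $|S_j|\le c_0x^h/2$. Here $c_0>0$ is a small constant.

### 1. Counting the wells

**Lemma 5.** *(a) For $\alpha\le3$ there are $L^{1-o(1)}$ well centers with probability tending to one. (b) For $3<\alpha\le5$, each site is a well center with probability at least $cx^{h-1}$.*

*Proof of (a).* Split the modes at $K=\lceil x^{-1/2}\rceil$, and mark the low and high parts by $<$ and $>$. The standard deviations of $A_j^>$ and $S_j^>$ satisfy

$$\sigma_A\asymp x^h,\qquad x^h\lesssim\sigma_S\lesssim x^h\sqrt{\ln L}.$$

Those of the low parts are $O(\sigma_A)$ and $O(\sigma_S)$. Let $\varepsilon^<$ be the normalized noise built from the low modes alone. By Hoeffding's inequality, $\max|\varepsilon-\varepsilon^<|=o(1)$ outside a negligible event.

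Take an open interval $U'$ with closure in $U$, and put $t=(\ln L)^{1/4}$. Let $\mathcal J$ be the set of sites with $\varepsilon^<_j\in U'$, $|A^<_j|\le t\sigma_A$ and $|S^<_j|\le t\sigma_S$. The first condition holds on $cN$ sites, by Appendix A. The others fail at each site with probability $O(e^{-c\sqrt{\ln L}})$. By Markov's inequality, $|\mathcal J|\gtrsim N$ with probability tending to one.

Condition on such low modes. Choose a smooth, compactly supported $g$ with $0\le g\le1$. Let it vanish outside $\{a\ge c_0,\ |s|\le c_0/2\}$ and equal one on some rectangle. Set

$$Y=L^{-1}\sum_{j\in\mathcal J}g(A_j/x^h,\,S_j/x^h).$$

We use the multivariate Berry–Esseen theorem [14]. If independent centered vectors $X_k\in\mathbb R^2$ have total covariance equal to the identity, their sum and a standard Gaussian give each convex set probabilities differing by at most $C\sum\langle|X_k|^3\rangle$.

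The vector $(A_j^>/\sigma_A,S_j^>/\sigma_S)$ is such a sum, with $|X_k|\lesssim k^{-1/2}$. The error is therefore $O(K^{-1/2})$, a negative power of $L$. In these coordinates the rectangle lies within distance $O(t)$ of the origin and has area $\gtrsim(\ln L)^{-1/2}$. Its Gaussian probability is $L^{-o(1)}$, so $\langle Y\rangle\ge L^{-o(1)}$.

For $k>K$, the derivative $\partial Y/\partial\phi_k$ is $O(k^{-1/2})$ times the $k$th Fourier coefficients of two bounded sequences that do not depend on $k$. Parseval's identity gives $\sum_{k>K}|\partial Y/\partial\phi_k|^2\lesssim1/K$. The Poincaré inequality on the torus then gives $\operatorname{Var}Y\lesssim1/K$. Chebyshev's inequality completes the proof.

*Proof of (b).* By translation invariance, take $j=0$. Put $a_k=k^{1-\alpha/2}$. The infinite series $\sum k^{-\alpha/2}\cos(2\pi ky+\phi_k)$ converges absolutely. Its normalized value $u(\phi)$ at $y=0$ is therefore continuous in the product topology, and $\varepsilon_0-u(\phi)\to0$ uniformly.

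We first find $\phi^*$ with $u(\phi^*)\in U$ and $\sum a_k\sin\phi_k^*=0$, and with all but finitely many $\phi_k^*$ in $\{0,\pi\}$. Since $\sum_{k\ge2}k^{-3/2}>1$, we can choose $k_0$ with $a=\sum_{k=2}^{k_0}a_k>1$. Start with all phases zero, where $u=1/2$, and follow this path:

- Turn $\phi_1$ to $\pi$, keeping $\phi_k=-\arcsin(a^{-1}\sin\phi_1)$ for $2\le k\le k_0$.
- For $n=2,3,\dots$ in succession, turn $\phi_n$ to $\pi$, keeping $\phi_1=\pi+\arcsin(a_n\sin\phi_n)$.

The constraint holds along the path, and $u$ tends to $-1/2$. By continuity, the path contains a suitable $\phi^*$.

Fix $m$ with $\phi^*_m\in\{0,\pi\}$. Choose $K\ge m$ and $\rho\in(0,1)$ so that $\varepsilon_0\in U$ whenever $|\phi_k-\phi_k^*|\le\rho$ for all $k\le K$. Write

$$-\frac{S_0}{4\pi x}=\sum_ka_ks_k\sin\phi_k,\qquad s_k=\frac{\sin2\pi kx}{2\pi kx}. \tag{D1}$$

Here $|s_k|\le1$, and $s_k\to1$ for fixed $k$. Put $\rho'=a_m\sin(\rho)/4$. As $\phi_m$ ranges over its allowed interval, its term in (D1) covers $[-3\rho',3\rho']$ with bounded derivative. Enlarge $K$ so that $\phi_k^*\in\{0,\pi\}$ for $k>K$ and $\sum_{k>K}a_k^2\le\rho'^2/100$.

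With probability at least $c$, the other phases with $k\le K$ lie within $\rho$ of $\phi^*$ and contribute at most $\rho'$ in modulus to (D1). Independently, the modes $k>K$ have the following two properties.

- They contribute at most $\rho'$ in modulus to (D1), with probability at least $0.99$, by Chebyshev's inequality.
- Their part of $A_0$ exceeds half its standard deviation $\sigma$ with probability at least $3/32$. This follows from symmetry and the Paley–Zygmund inequality, since its fourth moment is at most $3\sigma^4$.

We have $\sigma\gtrsim x^h$ and $\sigma/x^2\to\infty$; at $\alpha=5$ the divergence is logarithmic. The low modes contribute only $O(x^2)$ to $A_0$. So all these events hold together with probability at least $c$, and then $A_0\ge c_0x^h$ for every $\phi_m$. Finally, a set of allowed $\phi_m$ of measure $\gtrsim x^{h-1}$ gives $|S_0|\le c_0x^h/2$. ∎

### 2. Absence of resonances

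Let $\Lambda=[j-w,j+w]$. Let $e$ be the lowest eigenvalue of $H$ restricted to $\Lambda$, and let $H_{\rm out}$ be the restriction of $H$ to the complement.

**Lemma 6.** *With probability $1-O(L^{-2})$, every well center satisfies $\operatorname{dist}(e,\operatorname{spec}H_{\rm out})>\zeta$, where $\zeta=L^{-\alpha-7}$.*

*Proof.* Take $j=0$. We construct a flow of the phases that raises the potential on $\Lambda$ and barely changes it elsewhere. Expand the indicator of $\Lambda$ as

$$1_\Lambda(y)=b_0+\sum_{k=1}^{L/2}b_k\cos(2\pi ky/L).$$

Then $b_0\lesssim x$, and $\sum b_k^2\lesssim x$ by Parseval's identity. Let $T_s$ be the flow

$$\dot\phi_k=-2b_kk^{\alpha/2}\sin\phi_k .$$

Differentiating (2) along it gives

$$\frac{d\tilde\varepsilon_y}{ds}=1_\Lambda(y)-b_0-Z_y,\qquad Z_y=\sum_kb_k\cos\Big(\frac{2\pi ky}L+2\phi_k\Big).$$

Let $G$ be the event that the sample is regular, $0$ is a well center, and $\max_y|Z_y|\le\sqrt x\ln L$. Failure of the last condition is negligible, by Hoeffding's inequality.

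Restrict to $0\le s\le s_0=L^{-\alpha-2}$. Both the logarithm of the Jacobian of $T_s$ and the change in $Z_y$ are $O(L^{1+\alpha/2}s_0)=o(1)$. Starting in $G$, the values $\tilde\varepsilon_y$ therefore change by $s[1_\Lambda(y)+o(1)]$, uniformly in $y$.

On $\Lambda$, $\varepsilon$ stays within $o(1)$ of $U$. So the extrema of $\tilde\varepsilon$ lie outside $\Lambda$ and change by only $o(s)$. Including the normalization, we get

$$V_y(T_s\phi)-V_y(\phi)=\frac{Ws}R\,[1_\Lambda(y)+o(1)].$$

Let $f_n$ be $e$ minus the $n$th eigenvalue of $H_{\rm out}$. By the min–max principle,

$$f_n(T_s\phi)-f_n(\phi)\ge \frac{Ws}{2\ln^2L}\qquad(\phi\in G).$$

Put $G_n=G\cap\{|f_n|\le\zeta\}$. The sets $T_sG_n$ are pairwise disjoint as $s$ runs over the multiples of $5\zeta\ln^2L/W$ in $[0,s_0]$. Each has probability at least $\Pr(G_n)/2$. Hence $\Pr(G_n)\lesssim\zeta\ln^2L/s_0=L^{-5}\ln^2L$. Summing over $n$ and $j$ proves the lemma. ∎

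### 3. From wells to eigenstates

Consider a regular sample and a well center $j$ satisfying the conclusion of Lemma 6. Put $\delta=x^h/\ln^3L$ and $s=\lfloor wL^{-\eta/2}\rfloor$. Then

$$V_{j\pm w}\ge V_j+4\delta,\qquad s^2\delta=L^{(1+h)\eta-o(1)}.$$

Within $[j-2w,j+2w]$, the potential varies by $o(\delta)$ over any distance $s$. For $h\le1$ this follows directly from (A2). For $h>1$, the bound on $S_j$ makes the mean slope on $\Lambda$ of order at most $x^h/w$. Then (A2) bounds every slope in the interval by $L^{o(1)}x^h/w$, which gives the claim.

A bump of width $s$ at $j$ now gives $e\le V_j-2+\delta$. Also $e\ge V_j-2-o(1)$. For any energy at most $e+\delta$, we have $p_i\le-\delta$ within distance $s$ of $j\pm w$.

Apply Lemma 3 to the ground state on $\Lambda$, extended by zero. Its values at $j\pm w$ are $O(e^{-L^c})$. So $H$ has an eigenvalue $E$ with $|E-e|\lesssim e^{-L^c}$, and $E\in J$.

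Lemma 3 also shows that a corresponding eigenvector $\psi$ is $O(e^{-L^c})$ at $j\pm w$. These two values are the only source terms in the equation for its restriction $\psi_{\rm out}$ to the complement of $\Lambda$. Therefore

$$\|\psi_{\rm out}\|\lesssim\|(H_{\rm out}-E)^{-1}\|\,e^{-L^c}\le2\zeta^{-1}e^{-L^c}=o(1).$$

Thus $\psi$ is concentrated on $\Lambda$, and $\mathcal I_q(\psi)\gtrsim w^{1-q}$. One eigenvector can serve at most $4w+1$ well centers.

For $\alpha\le3$, Lemmas 5(a) and 6 give $L^{1-o(1)}/w$ such eigenstates with probability tending to one. This proves Theorem 2(b), and gives $P_q\ge L^{-o(1)}w^{-q}$ with the same probability.

For $3<\alpha\le5$, the mean number of well centers is at least $cLx^{h-1}$. The exceptional events remove only $O(1/L)$ from this mean. Hence $\langle P_q\rangle\gtrsim x^{h-1}w^{-q}$.

Letting $\eta\to0$ gives the third term of Eq. (5) in both cases. Together with Appendices B and C, this proves Theorem 1. ∎
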